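\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{bound}{Bound}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\rm P}}

\title{A short proof of the information inequality for binary input broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inequality of Nair, Wang and Geng
that determines Marton's sum-rate for broadcast channels with a binary input.
Earlier proofs locate the local maxima of an information functional by a
perturbation analysis. We instead show that, in the one difficult case, both
receivers can be replaced by a single Z-channel. With a single receiver, the
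inequality is an instance of the chain rule.
\end{abstract}

\section{Introduction}

In a broadcast channel \cite{cov72}, a sender $X$ has one message for a
receiver $Y$ and another for a receiver $Z$, and reaches both through a
memoryless channel $p(y,z|x)$. This note concerns an inequality that holds for
every such channel whose input takes two values.

\subsection{Background}

The inequality arises when one evaluates the following region.

\begin{bound}[Marton \cite{mar79}]
\label{bd:inner}
Let $(U,V,W)\to X\to(Y,Z)$ be a Markov chain. A rate pair $(R_1,R_2)$ is
achievable whenever
\begin{align*}
R_1 &\le I(U,W;Y),\\
R_2 &\le I(V,W;Z),\\
R_1+R_2 &\le \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{align*}
\end{bound}

Huang, Liu and Liu \cite{hll26} recently showed that this region can be
strictly smaller than the capacity region. Their example has a non-binary
input.

For a fixed value of $W$, evaluating the sum-rate calls for a bound on
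$I(U;Y)+I(V;Z)-I(U;V)$. Nair and Wang \cite{naw08} conjectured the bound
$\max\{I(X;Y),I(X;Z)\}$ for the binary skew-symmetric channel. Gohari and
Anantharam \cite{goa09} introduced a perturbation method that reduces the
question to binary $U,V$ with $X$ a function of $(U,V)$, and Jog and Nair
\cite{jon09} then proved the conjecture. Nair, Wang and Geng \cite{nwg10}
extended it to all binary input channels; the journal version is
\cite{gjnw13}.

After the reduction two functions need work, $X=U\land V$ and $X=U\oplus V$.
The second was revisited in \cite{gea10,gna12}, and Gohari, Nair and Anantharam
\cite{gna12} gave it a short direct proof. For the first, the proofs that we
know of \cite{nwg10,gjnw13,gna12} combine first and second order conditions at
a maximizer. The later bound $|\mathcal U|+|\mathcal V|\le|\mathcal X|+1$ of
\cite{agn19} also rests on perturbation. It applies after taking a concave
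envelope in $p(x)$, whereas the inequality holds at each $p(x)$.

\subsection{Summary of results}

We give a new proof of the following theorem.

\begin{theorem}[Nair, Wang and Geng \cite{nwg10}]
\label{th:main}
If $X$ is binary and $(U,V)\to X\to(Y,Z)$ is a Markov chain, then
\begin{equation}
\label{eq:main}
I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}.
\end{equation}
\end{theorem}

Its consequence for Bound \ref{bd:inner} is also due to \cite{nwg10}.

\begin{corollary}
\label{co:sum}
For a binary input channel, the supremum of $R_1+R_2$ in Bound \ref{bd:inner}
equals
\[
\sup_{p(w,x)}\Big[\min\{I(W;Y),I(W;Z)\}
+\sum_w \p(W=w)\max\{I(X;Y|W=w),I(X;Z|W=w)\}\Big],
\]
where $W$ ranges over random variables with finitely many values.
\end{corollary}

This is the sum-rate of randomized time-division \cite{nae07}, in which each
value of $W$ hands the channel to one receiver. The statement in \cite{nwg10}
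further takes $W$ to be binary. That step uses a separate cardinality bound,
which we do not revisit.

\subsubsection{Relationship to earlier proofs}

The new step is the treatment of $X=U\land V$. We construct one Z-channel output
$T$ such that
\begin{equation}
\label{eq:T}
I(X;T)=\max\{I(X;Y),I(X;Z)\},\qquad I(U;Y)\le I(U;T),\qquad I(V;Z)\le I(V;T).
\end{equation}
This reduces \eqref{eq:main} to the case of identical receivers. It replaces
the stationarity equations, the Hessian and the boundary cases of \cite{nwg10}
by the sign of one derivative in one variable. No part of our proof needs a
maximizer of the left side of \eqref{eq:main}, or positive transition
probabilities.

The other ingredients are known in substance, and we prove each in full.
Lemma \ref{le:red} is the reduction of \cite{goa09,jon09}, with conditioning in
place of differentiation. Lemma \ref{le:z} is the Z-channel instance of the
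conditional entropy bound of Witsenhausen and Wyner \cite{wiw75}, and is proved
by their supporting line method; see \cite{xcw08} for its counterpart for
broadcast Z-channels. The estimate for $X=U\oplus V$ is that of \cite{gna12},
with a simulation argument in place of a second derivative. Auxiliary receivers
have been used before, notably to derive outer bounds \cite{gon22}.

\section{Proof of Corollary \ref{co:sum}}

The first two constraints of Bound \ref{bd:inner} add up to at least the third,
so the sum-rate is the supremum of the right side of the third. Applying
Theorem \ref{th:main} given each value of $W$ bounds this by the expression in
the corollary. To attain that expression, take $U=X$ and $V$ constant for those
$w$ with $I(X;Y|W=w)\ge I(X;Z|W=w)$, and take $V=X$ and $U$ constant for the
others. \qed

\section{Proof of Theorem \ref{th:main}}

Throughout, $X\in\{0,1\}$, logarithms are natural, and $h$ is the binary
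entropy function. The proof has four steps.
\begin{enumerate}
\item Two special settings follow from basic identities
(Section \ref{sec:special}).
\item Everything else reduces to $X=U\land V$ or $X=U\oplus V$
(Section \ref{sec:red}).
\item For $X=U\land V$, one Z-channel replaces both receivers
(Section \ref{sec:and}).
\item For $X=U\oplus V$, the inequality holds even without the term $-I(U;V)$
(Section \ref{sec:xor}).
\end{enumerate}

\begin{remark}
We may take all alphabets to be finite. Indeed, if
$\hat U,\hat V,\hat Y,\hat Z$ are finite quantizations of $U,V,Y,Z$, the finite
case and data processing give
$I(\hat U;\hat Y)+I(\hat V;\hat Z)\le I(U;V)+\max\{I(X;Y),I(X;Z)\}$. The
supremum over quantizations gives \eqref{eq:main}.
\end{remark}

\subsection{Special settings}
\label{sec:special}

\begin{enumerate}
\item[SS1.] \emph{$X$ is a function of $U$ alone, or of $V$ alone.} In the
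first case $I(V;Z)\le I(V;X)\le I(V;U)$ and $I(U;Y)\le I(X;Y)$, which give
\eqref{eq:main}. The second case is symmetric.

\item[SS2.] \emph{The receivers coincide.} If $(U,V)\to X\to T$ is a Markov
chain, the chain rule and data processing give
\begin{equation}
\label{eq:same}
I(U;T)+I(V;T)-I(U;V)=I(U,V;T)-I(U;V|T)\le I(X;T).
\end{equation}
\end{enumerate}

\subsection{Reduction to two cases}
\label{sec:red}

\begin{lemma}
\label{le:red}
It suffices to prove \eqref{eq:main} when $U,V\in\{0,1\}$ and $X=f(U,V)$.
\end{lemma}

\begin{proof}
We change $(U,V)$ without decreasing the left side of \eqref{eq:main}, keeping
the Markov chain and the law of $(X,Y,Z)$.

First use functional representation, as in \cite{hap79,jon09}. Let
$S=(S_{uv})$ be an array of bits, independent of $(U,V)$, in which $S_{uv}$ has
law $p(x|u,v)$. Realize $X$ as $S_{UV}$, and send it through the channel.
Replacing $V$ by $(V,S)$ preserves $I(U;V)$ and does not decrease $I(V;Z)$. So
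we may assume $X=f(U,V)$.

Next consider the probability vectors $\mu$ on the support of $U$ with
\[
\sum_u\mu(u)\,\p(X=1|U=u)=\p(X=1).
\]
They form a polytope that contains the law of $U$. It is cut out of the
nonnegative orthant by two linear equations, so each vertex has at most two
nonzero entries. Write $p(u)=\sum_w p(w)\mu_w(u)$ with each $\mu_w$ a vertex,
and adjoin a random variable $W$ through the joint law
\[
p(w)\,\mu_w(u)\,p(v,x|u)\,p(y,z|x).
\]
Then $W$ is independent of $(X,Y,Z)$, and $W\to U\to V$ is a Markov chain.
Therefore
\begin{align*}
I(U;Y|W)&=I(U,W;Y)\ge I(U;Y),\\
I(V;Z|W)&=I(V,W;Z)\ge I(V;Z),\\
I(U;V|W)&=I(U;V)-I(W;V)\le I(U;V).
\end{align*}
So for some $w$, conditioning on $W=w$ does not decrease the left side of
\eqref{eq:main}. It keeps the Markov chain and the law of $(X,Y,Z)$, and leaves
$U$ with at most two values.

Now repeat this step with $U$ and $V$ exchanged. Conditioning never enlarges
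the support of $(U,V,X)$, so $U$ stays binary and $X=f(U,V)$ still holds.
\end{proof}

We are free to complement any of $U,V,X$, relabeling the channel input in the
last case. If $f:\{0,1\}^2\to\{0,1\}$ takes the value $1$ an odd number of
times, such a relabeling turns it into $U\land V$. Otherwise $f$ either depends
on at most one argument, which is SS1, or becomes $U\oplus V$.

\subsection{The case $X=U\land V$}
\label{sec:and}

Here $X\le U$ and $X\le V$. The next lemma says that, for a given amount of
information about $X$, a Z-channel reveals the most about any such variable.

\begin{lemma}
\label{le:z}
Let $T\le X\le U$ be $\{0,1\}$-valued, and let $U\to X\to T$ and $U\to X\to Y$
be Markov chains. If $I(X;Y)\le I(X;T)$, then $I(U;Y)\le I(U;T)$.
\end{lemma}

\begin{proof}
If $H(X|T)=0$, then $I(U;Y)\le I(U;X)\le I(U;T)$. Otherwise, since $T=1$ forces
$X=1$, the number $r=\p(X=0|T=0)$ lies in $(0,1)$. Put
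\[
\beta=\p(U=0|X=0),\qquad
\lambda=\frac{\log(1-\beta r)}{\log(1-r)}\in[0,1],\qquad
g(q)=\frac{h(\beta q)-\lambda h(q)}{q}\quad(0<q\le1).
\]
The identity $qh'(q)-h(q)=\log(1-q)$ gives, for $0<q<1$,
\[
q^2g'(q)=\log(1-\beta q)-\lambda\log(1-q).
\]
This has the sign of $1-\beta q-(1-q)^\lambda$, which is convex in $q$ and
vanishes at $0$ and at $r$. Hence $g'\le0$ on $(0,r)$ and $g'\ge0$ on $(r,1)$,
so $g$ is smallest at $r$. That is,
\begin{equation}
\label{eq:line}
h(\beta q)-\lambda h(q)\ge g(r)\,q\qquad(0\le q\le1),
\end{equation}
with equality at $q=0$ and at $q=r$.

Since $U=0$ forces $X=0$, the Markov chain gives
$\p(U=0|Y)=\beta\,\p(X=0|Y)$. Putting $q=\p(X=0|Y)$ in \eqref{eq:line} and
averaging over $Y$, we get
\[
H(U|Y)-\lambda H(X|Y)\ge g(r)\,\p(X=0).
\]
With $T$ in place of $Y$ this is an equality, because $\p(X=0|T)\in\{0,r\}$.
Subtracting,
\[
H(U|Y)-H(U|T)\ge\lambda\big(H(X|Y)-H(X|T)\big)\ge0. \qedhere
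\]
\end{proof}

Let $T=X\land B$, where $B$ is a bit independent of $(U,V,X,Y,Z)$. As $\p(B=1)$
moves from $0$ to $1$, the value of $I(X;T)$ moves continuously from $0$ to
$H(X)$. So we can choose $\p(B=1)$ to make $I(X;T)=\max\{I(X;Y),I(X;Z)\}$.

Lemma \ref{le:z} now applies both to $(U,Y)$ and to $(V,Z)$, with this same
$T$, and yields \eqref{eq:T}. By \eqref{eq:same},
\begin{align*}
I(U;Y)+I(V;Z)-I(U;V)&\le I(U;T)+I(V;T)-I(U;V)\\
&\le I(X;T)=\max\{I(X;Y),I(X;Z)\}.
\end{align*}

\subsection{The case $X=U\oplus V$}
\label{sec:xor}

By SS1 we may assume that $X$ is not constant. Let $a=\p(U=1|X=0)$ and
$b=\p(U=1|X=1)$. The channel from $X$ to $U$ can be simulated with a three-way
switch $J$ independent of $(X,Y)$. With probability $|a-b|$ it outputs $X$ (if
$a\le b$) or $1-X$ (if $a>b$). With probability $\min\{a,b\}$ it outputs $1$,
and otherwise it outputs $0$. As $U\to X\to Y$ is a Markov chain, the
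simulation preserves the law of $(U,X,Y)$, and so
\[
I(U;Y)\le I(U,J;Y)=I(U;Y|J)=|a-b|\,I(X;Y).
\]
Since $V=U\oplus X$, the corresponding parameters for $V$ are $a$ and $1-b$.
Thus $I(V;Z)\le|a+b-1|\,I(X;Z)$. Finally,
\[
|a-b|+|a+b-1|=\max\{|2a-1|,|2b-1|\}\le1,
\]
so $I(U;Y)+I(V;Z)\le\max\{I(X;Y),I(X;Z)\}$. Theorem \ref{th:main} follows. \qed

\section{Conclusion}

Nair, Wang and Geng \cite{nwg10} asked for a more intuitive proof of their
inequality. They noted that for $X=f(U,V)$ it takes the form
$H(U|Y)+H(V|Z)\ge\min\{H(U,V|Y),H(U,V|Z)\}$. In the critical case
$X=U\land V$, the argument above reads
\[
H(U|Y)+H(V|Z)\ge H(U|T)+H(V|T)\ge H(U,V|T)=\min\{H(U,V|Y),H(U,V|Z)\}.
\]
The inequality is therefore subadditivity of entropy at a third receiver. One
receiver serves for both $U$ and $V$ because they err on the same side of $X$,
so the same Z-channel is extremal for each.

\end{document}
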